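\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\biboptions{sort&compress}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{frontmatter}

\title{Spontaneously induced general relativity with holographic interior and rotating or asymmetric exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Davidson-Gurwich horizon phase transition survives rotation and the loss of spatial symmetry. For a general massive scalar potential, we construct exact global solutions of scalar-tensor gravity which join a holographic core to any subextremal Kerr-Newman exterior, or to any nondegenerate static anti-de Sitter exterior. The core metric is derived with uniform error bounds and without a matching assumption. In the general relativistic limit the core has vanishing volume and constant temperature, and it rotates rigidly. Each inner surface encloses a Komar mass and an angular momentum proportional to its area. The same spacetimes solve the equations of $f(R)$ gravity.
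\end{abstract}

\end{frontmatter}

\section{Introduction}

Davidson and Gurwich (DG) \cite{DG1,DG2} observed that the black hole limit is singular when general relativity (GR) is induced by the vacuum value of a scalar field. As the scalar charge tends to zero, the Schwarzschild exterior is recovered, but the interior is replaced by a core of vanishing volume. The surface gravity is constant across this core, and the Smarr formula holds on each inner sphere. DG interpreted this as a saturation of the holographic bound layer by layer. Davidson and Yellin \cite{DY} added electric charge. Shen, Wu and Yang \cite{SWY} found the transition numerically with a cosmological constant and for any constant horizon curvature. Using an assumed matching rule, they argued that the core is universal among static exteriors with such horizons. They also questioned whether it exists in $f(R)$ gravity.

The spherical solutions of quadratic $f(R)$ gravity were later studied in Ref.~\cite{HS}. Zhdanov, Stashko and Shtanov \cite{ZSS} proved their global existence and central asymptotics for every scalar charge. All of these works deal with ordinary differential equations. For a scalar without potential, the analogue of the core is the singularity of Fisher and of Janis, Newman and Winicour \cite{FJNW}. It has anti-de Sitter (AdS) versions \cite{GM} and rotating versions \cite{EG,BG}. The rotating ones come from generating techniques which fail when the scalar has a potential, as it must if GR is to be induced. To our knowledge, no core has been constructed in such a theory for a rotating exterior or for one without spatial symmetry.

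In this paper we construct both. The idea is to factor out the exact singular behavior, after which the phase transition becomes a regular perturbation of the black hole. The result holds for all subextremal spins and charges. It also covers the topological Schwarzschild-AdS exteriors of Ref.~\cite{SWY}, apart from one exceptional mass, together with their asymmetric deformations. We then derive the core metric and its features, and show that angular momentum is packed in the same way as mass. Finally, we answer the question about $f(R)$ gravity.

\section{A class of scalar-tensor gravities}

Set $G=1$ and take the action
\begin{equation}
S=\frac1{16\pi}\int\left[\phi R-V(\phi)-F_{ab}F^{ab}\right]\sqrt{-g}\,d^4x. \label{action}
\end{equation}
We assume that $V$ is smooth for $\phi>0$, that $V$ and its first three derivatives grow at most like a power as $\phi\to\infty$, and that
\[
V(1)=2\Lambda,\qquad V'(1)=4\Lambda,\qquad \mu^2\equiv\tfrac13\left[V''(1)-4\Lambda\right]>0 .
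\]
For $a>0$ and $\Lambda\le0$ this includes the potential of Refs.~\cite{DG1,DY,SWY},
\begin{equation}
V=\frac3{2a}(\phi-1)^2+4\Lambda(\phi-1)+2\Lambda. \label{V}
\end{equation}
With $g_E=\phi g$ and $\phi=e^{2\psi/\sqrt3}$, the Lagrangian becomes
\[
R_E-2|d\psi|^2-2U(\psi)-F^2,\qquad U=\frac{V}{2\phi^2}=\Lambda+\mu^2\psi^2+O(\psi^3).
\]
Every GR solution $g_0$ is therefore a solution with $\phi=1$. We consider two kinds of exterior.

\medskip\noindent
(A) $\Lambda=0$, and $g_0$ is a Kerr-Newman metric of mass $M>0$, angular momentum $Mj$ and electric charge $Q$, with $\ell=\sqrt{M^2-j^2-Q^2}>0$.

\medskip\noindent
(B) $\Lambda<0$, and $g_0$ is a static vacuum black hole whose Euclidean section is a smooth, $C^2$ conformally compact Einstein manifold. The lapse vanishes exactly on a compact connected surface and diverges at infinity. We assume \emph{nondegeneracy}: $\Delta_L-2\Lambda$ has no $L^2$ kernel on the Euclidean section, where $\Delta_L$ is the Lichnerowicz Laplacian.

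\medskip
By the main theorem of Ref.~\cite{CDK}, class (B) contains all nonextremal Schwarzschild-AdS metrics with spherical, toroidal or higher genus horizon, except the spherical one of radius $|\Lambda|^{-1/2}$. Nondegeneracy is an open condition, so (B) also contains their small static deformations \cite{ACD}. These need not have any spatial symmetry.

We write stationary metrics in terms of a lapse $N$, a spatial metric $h$ and a shift $-\omega\partial_\varphi$, with $\omega=0$ in case (B). Let $H$ be the horizon section, $h_H$ its metric and $\kappa$ the surface gravity. In case (A) we define $s$ by writing the Boyer-Lindquist radius as $\varrho=M+\ell\cosh s$. In case (B) we take $s$ proportional to the distance from $H$. In both cases there is a positive function $m$ on $H$ such that
\begin{equation}
N_0=\kappa ms\,[1+O(s^2)],\qquad h_0=m^2ds^2+h_H+O(s^2). \label{near}
\end{equation}
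The small parameter $q>0$ will measure the scalar charge. We put
\begin{equation}
p=1-\sqrt{1-q^2},\qquad \sigma=p+q/\sqrt3,\qquad\text{so that}\quad p^2+q^2=2p. \label{pq}
\end{equation}

\begin{theorem}
Let $g_0$ be of type (A) or (B). For every sufficiently small $q>0$, the theory (\ref{action}) has a smooth solution on the whole region outside $H$. In case (A) it is stationary, axisymmetric and asymptotically flat, with a regular axis. In case (B) it is static, with the same conformal infinity as $g_0$. Outside any fixed neighborhood of $H$ it differs from the GR solution by $O(q)$. Near $H$,
\begin{equation}
N=s^{\sigma-2p}N_0[1+O(q)],\quad h=s^{2\sigma}[h_0+O(q)],\quad \phi=s^{2p-2\sigma}[1+O(q)], \label{main}
\end{equation}
where the errors are $O(q)$ in $C^1$ up to $s=0$. In case (A), moreover,
\begin{equation}
\partial_s\omega=s^{-4p}[\partial_s\omega_0+O(qs)],\qquad \omega|_{s=0}=\text{const}=\Omega_H+O(q), \label{rigid}
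\end{equation}
where $\Omega_H$ is the angular velocity of the GR horizon.
\end{theorem}

The next two sections give the proof. Constants may depend on $g_0$ and $V$, but not on $q$.

\section{Horizon phase transition: Kerr-Newman exterior}

\subsection{Master equations}

On the half strip $D=\{s>0,\ 0<\theta<\pi\}$ we write
\[
g_E=-W^2e^{-2u}dt^2+e^{2u}(d\varphi-\omega dt)^2+e^{2\gamma}(ds^2+d\theta^2),\qquad k=\gamma+u .
\]
In this section $\nabla$, $\dv$ and $\Delta$ are the flat operators in $(s,\theta)$. The standard reduction along $\partial_\varphi$ \cite{uniq,Weinstein} gives the three-metric $-W^2dt^2+e^{2k}(ds^2+d\theta^2)$, with Lagrangian $R-2|d\Phi|^2-2|d\psi|^2-2Ue^{-2u}$. Here $\Phi=(u,v,E,B)$ takes values in the complex hyperbolic plane, whose negatively curved metric is
\[
du^2+e^{-4u}\Theta^2+e^{-2u}(dE^2+dB^2),\qquad \Theta=dv+B\,dE-E\,dB .
\]
The field equations consist of the master equations
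\begin{align}
\Delta W&=-2WUe^{2\gamma},\label{eW}\\
\dv(W\nabla\psi)&=\tfrac12WU'e^{2\gamma},\label{epsi}\\
W^{-1}\dv(W\nabla u)&=-2e^{-4u}|\Theta|^2-e^{-2u}(|\nabla E|^2+|\nabla B|^2)-Ue^{2\gamma},\label{eu}\\
\dv(We^{-2u}\nabla E)&=-2We^{-4u}\,\Theta\cdot\nabla B,\label{eE}\\
\dv(We^{-2u}\nabla B)&=2We^{-4u}\,\Theta\cdot\nabla E,\label{eB}\\
\dv(We^{-4u}\Theta)&=0,\label{ev}\\
\Delta k&=-|\nabla\Phi|^2-|\nabla\psi|^2-Ue^{2\gamma},\label{ek}
\end{align}
and one complex constraint. With $z=s+i\theta$, the constraint is
\begin{equation}
T\equiv W_{zz}-2k_zW_z+2W\left(\Phi_z\cdot\Phi_z+\psi_z^2\right)=0. \label{T}
\end{equation}
Let $*\alpha=\alpha_\theta ds-\alpha_sd\theta$. The remaining fields are $A_\varphi=B$ and
\begin{equation}
d\omega=2We^{-4u}{*\Theta},\qquad dA_t=We^{-2u}{*dE}-\omega\,dB. \label{quad}
\end{equation}
These forms are closed by Eqs.~(\ref{ev}) and (\ref{eE}). Kerr has been perturbed in similar variables, with a regular horizon, in Ref.~\cite{CSR}.

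With $\Sigma=\varrho^2+j^2\cos^2\theta$ and $\Pi=(\varrho^2+j^2)^2-j^2W_0^2$, the Kerr-Newman solution is
\begin{gather*}
W_0=\ell\sinh s\sin\theta,\qquad e^{2u_0}=\Pi\sin^2\theta/\Sigma,\qquad e^{2\gamma_0}=\Sigma,\\
\omega_0=\frac{j(2M\varrho-Q^2)}\Pi,\quad E_0=\frac{Q(\varrho^2+j^2)\cos\theta}\Sigma,\quad B_0=-\frac{Qj\varrho\sin^2\theta}\Sigma ,
\end{gather*}
and $\Theta_0$ is read off from Eq.~(\ref{quad}).

\subsection{Extracting the singular part}

Fix a smooth function $\lambda(s)$ equal to $\log s$ for $s\le1/2$ and to $0$ for $s\ge1$. With $\Xi=\cosh s\sin^2\theta$, our ansatz is
\begin{equation}
\begin{gathered}
W=W_0(1+b),\qquad \psi=-q\lambda+\chi,\\
u=u_0+p\lambda+y_u,\qquad k=k_0+2p\lambda+\zeta,\\
E=E_0+\Xi y_E,\qquad B=B_0+\Xi y_B,\\
v=v_0+\Xi^2y_v+\Xi(E_0y_B-B_0y_E).
\end{gathered}\label{ansatz}
\end{equation}
The unknowns are $Z=(b,\chi,y_u,y_E,y_B,y_v,\zeta)$, in this order. Define
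\[
L_{l,n}=\partial_s^2+l\coth s\,\partial_s+\partial_\theta^2+n\cot\theta\,\partial_\theta .
\]
Then $\Delta W=W_0L_{2,2}b$ and $W^{-1}\dv(W\nabla f)=L_{1,1}f+\nabla\log(1+b)\cdot\nabla f$.

To remove the powers of $\sin\theta$ from the other equations, we give $dE$ and $dB$ the weight $n=1$, and $\Theta$ the weight $n=2$. A form of weight $n$ is written as $\alpha=\Xi^n(\hat\alpha_sds+\hat\alpha_\theta d\theta/\sin\theta)$. In terms of
\[
d_ny=(\partial_sy+ny\tanh s,\ \sin\theta\,\partial_\theta y+2ny\cos\theta),
\]
the ansatz gives $\hat E=\hat E_0+d_1y_E$, $\hat B=\hat B_0+d_1y_B$ and
\[
\hat\Theta=\hat\Theta_0+d_2y_v+2(y_B\hat E_0-y_E\hat B_0)+y_Bd_0y_E-y_Ed_0y_B .
\]
We also set $\hat u=u-\log(\cosh s\sin\theta)$, $f_n=\log(1+b)-2n\hat u$, and
\begin{gather*}
\langle\hat\alpha,\hat\beta\rangle=\sin^2\theta\,\hat\alpha_s\hat\beta_s+\hat\alpha_\theta\hat\beta_\theta,\qquad
\hat\alpha[f]=\hat\alpha_s\partial_sf+\hat\alpha_\theta\frac{\partial_\theta f}{\sin\theta},\\
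\mathcal D_n\hat\alpha=\partial_s\hat\alpha_s+(\coth s-n\tanh s)\hat\alpha_s+\frac{\partial_\theta\hat\alpha_\theta}{\sin\theta}.
\end{gather*}
Dividing Eqs.~(\ref{eE})--(\ref{ev}) by $We^{-2nu}\Xi^n$ turns them into
\begin{equation}
\begin{gathered}
\mathcal D_1\hat E+\hat E[f_1]=-2e^{-2\hat u}\langle\hat\Theta,\hat B\rangle,\qquad
\mathcal D_1\hat B+\hat B[f_1]=2e^{-2\hat u}\langle\hat\Theta,\hat E\rangle,\\
\mathcal D_2\hat\Theta+\hat\Theta[f_2]=0 .
\end{gathered}\label{hat}
\end{equation}
Their leading operators are
\[
\mathcal D_nd_n=L_{1,2n+1}-n(n+1)\tanh^2s .
\]
In Eqs.~(\ref{eu}) and (\ref{ek}) we have $e^{-2u}|\nabla E|^2=e^{-2\hat u}\langle\hat E,\hat E\rangle$, likewise for $B$, and $e^{-4u}|\Theta|^2=e^{-4\hat u}\sin^2\theta\langle\hat\Theta,\hat\Theta\rangle$.

The explicit background shows that $\hat u_0-\log\ell$, $\hat E_0$, $\hat B_0$ and $\hat\Theta_0$ are smooth in $(s,\cos\theta)$, and are $O(e^{-s})$ together with their derivatives. The $s$-components are odd in $s$, while the $\theta$-components and $\hat u_0$ are even.

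\subsection{The linear problem}

Let $w=\cosh^{-3/4}s$. We denote by $\mathcal C$ the space of functions whose even extension across the three sides of $D$ is $C^{1,1/2}$, with norm
\[
\sup_{s_0\ge0}\,w(s_0)^{-1}\|f\|_{C^{1,1/2}(|s-s_0|\le1)} .
\]
In particular,
\begin{equation}
|\partial_sf|\le C\|f\|\,w\tanh^{1/2}s,\qquad |\partial_\theta f|\le C\|f\|\,w\sin^{1/2}\theta. \label{neu}
\end{equation}
Sources will lie in the weighted $L^\infty$ spaces
\[
\mathcal Y:\ |\mathcal S|\le Cw(\tanh^{-1/2}s+\sin^{-1/2}\theta),\qquad
\mathcal Y^\circ:\ |\mathcal S|\le Cw\tanh^{-1/2}s .
\]

\begin{lemma}
Each of the following problems in $D$ has a unique solution, which is bounded by the norm of $\mathcal S$.

(i) $(L_{l,n}-P)f=\mathcal S\in\mathcal Y$ with $f\in\mathcal C$, for integers $l,n\ge1$ and bounded $P\ge0$.

(ii) $(L_{1,1}-\mu^2\Sigma)f=\mathcal S\in\mathcal Y^\circ$ with $f\in\mathcal C$. Here also $|\Sigma f|\le C\|\mathcal S\|w$.

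(iii) $\Delta f=\mathcal S\in\mathcal Y$ with $f\in\mathcal C\oplus\mathbb Re^{-s}$.
\end{lemma}

\begin{proof}
The operator $L_{l,n}$ is the Laplacian of $\mathbb H^{l+1}\times S^{n+1}$ on functions of $(s,\theta)$. The sides of $D$ become submanifolds of codimension at least two, which are removable for $C^1$ solutions. Uniqueness in (i) and (ii) then follows from the maximum principle.

A direct calculation gives $L_{l,n}w\le-\frac3{16}w$. For large $K$, the positive function $\bar w=w(K-\tanh^{3/2}s-\sin^{3/2}\theta)$ therefore satisfies
\[
L_{l,n}\bar w\le-C^{-1}w(\tanh^{-1/2}s+\sin^{-1/2}\theta).
\]
The source is locally in $L^2$ on the product manifold. We solve the Dirichlet problem on $s\le s_2$, use $\bar w$ as a barrier, and let $s_2\to\infty$. This gives a solution with $|f|\le C\|\mathcal S\|w$. In case (ii) we also have $(L_{1,1}-\mu^2\Sigma)\cosh^{-11/4}s\le-C^{-1}w$ for large $s$, and a second comparison bounds $\Sigma f$.

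For the H\"older bound, let $d$ be the dimension of the manifold. The integral of $|L_{l,n}f|$ over any ball of radius $\delta\le1$ is at most $C\|\mathcal S\|w\,\delta^{d-1/2}$. Represent $\nabla f(x)-\nabla f(x')$ by the Green function of a unit ball, and let $\delta=|x-x'|$. The dyadic shell of radius $2^i\delta$ contributes at most $C\|\mathcal S\|w\,\delta^{1/2}2^{-|i|/2}$, for $i$ of either sign. Summing over $i$ gives $f\in\mathcal C$.

In (iii), the $\theta$-average $\bar{\mathcal S}$ is inverted by $\int_s^\infty(s'-s)\bar{\mathcal S}(s')ds'$, which lies in $\mathcal C\oplus\mathbb Re^{-s}$. We extend $\mathcal S-\bar{\mathcal S}$ evenly to the cylinder and convolve it with the Green function without zero mode. This kernel decays like $e^{-|s|}$, so the result is $O(w)$, and the dyadic estimate applies with $d=2$. A homogeneous solution has the form $\sum_{n\ge1}c_ne^{-ns}\cos n\theta$. Its $s$-derivative must be constant at $s=0$, so it vanishes.
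\end{proof}

We collect these operators into
\[
\mathcal K=\operatorname{diag}\left(L_{2,2},\ L_{1,1}-\mu^2\Sigma,\ L_{1,1},\ \mathcal D_1d_1,\ \mathcal D_1d_1,\ \mathcal D_2d_2,\ \Delta\right).
\]
Let $\mathbf Y=\mathcal Y\times\mathcal Y^\circ\times\mathcal Y^5$, and let $\mathbf X=\mathcal K^{-1}\mathbf Y$ be the Banach space of the solutions given by the Lemma, with norm $\|\mathcal KZ\|_{\mathbf Y}$.

\subsection{Solving the master equations}

Write the master equations as $\mathcal F(Z,q)=0$, after dividing Eq.~(\ref{eW}) by $W_0$ and Eq.~(\ref{epsi}) by $W$, and using the form (\ref{hat}). We check that $\mathcal F$ maps a small ball of $\mathbf X$ into $\mathbf Y$.

\begin{enumerate}
\item The terms containing only the background cancel, and $L_{1,1}\lambda$ is bounded with compact support. The only other term of order $s^{-2}$ is $2p\lambda''+(p^2+q^2)\lambda'^2$ in Eq.~(\ref{ek}). It vanishes for $s\le1/2$ by Eq.~(\ref{pq}), which is the reason for our choice of $p$.

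\item Outside $\mathcal K$, second derivatives of $Z$ occur only in
\begin{align*}
\mathcal D_2(y_Bd_0y_E-y_Ed_0y_B)={}&y_BL_{1,1}y_E-y_EL_{1,1}y_B\\
&-2\tanh s\,(y_B\partial_sy_E-y_E\partial_sy_B).
\end{align*}
This is controlled by the norm of $\mathbf X$ and Eq.~(\ref{neu}).

\item Every remaining factor $\coth s$ or $\lambda'$ multiplies an $s$-derivative or an $s$-component, which is $O(s^{1/2})$. Every remaining factor $1/\sin\theta$ multiplies a $\theta$-derivative, which is $O(\sin^{1/2}\theta)$. No term has both kinds of factor, and the second kind is absent from the equation for $\chi$.

\item Near $s=0$, the factors $e^{-2n\hat u}$ and the potential terms are $O(s^{-Cq})$, and they multiply only bounded quantities. They and their $Z$-derivatives differ from the values at $q=0$ by $O(q|\log s|s^{-Cq})=O(qs^{-1/2})$.

\item For $s\ge1$, each potential term is $\Sigma\chi=O(w)$ times a smooth function of $Z$. All other terms contain a decaying factor from $Z$ or $\nabla Z$.
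\end{enumerate}
It follows that $\mathcal F$ is $C^1$ in $Z$, with
\begin{equation}
\|\mathcal F(0,q)\|\le Cq,\qquad \|D_Z\mathcal F(Z,q)-\mathcal L\|\le C(q+\|Z\|), \label{ift}
\end{equation}
where $\mathcal L=D_Z\mathcal F(0,0)$.

We now show that $\mathcal L$ is invertible. Since $U(0)=U'(0)=0$, it is block triangular in the order $b,\chi,y,\zeta$, with $y=(y_u,y_E,y_B,y_v)$. The blocks of $b$, $\chi$ and $\zeta$ are those of $\mathcal K$. The block of $y$ differs from that of $\mathcal K$ by terms of two kinds. The first kind involves only earlier unknowns: $y_u$ in the first line of Eq.~(\ref{hat}), and $y_u,y_E,y_B$ in the second. The other kind involves $y$ and $\nabla y$ with bounded coefficients of order $e^{-s}$, and is compact by the Arzel\`a-Ascoli theorem. Hence the block of $y$ is Fredholm of index zero.

Its injectivity is the infinitesimal form of black hole uniqueness \cite{uniq}. An element of the kernel is a Jacobi field $\mathcal V$ along the harmonic map $\Phi_0$. By Eq.~(\ref{ansatz}), its squared length is
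\[
|\mathcal V|^2=y_u^2+e^{-2\hat u_0}\sin^2\theta\,(y_E^2+y_B^2)+e^{-4\hat u_0}\sin^4\theta\,y_v^2 .
\]
The target has negative curvature, so the Jacobi equation gives $L_{1,1}|\mathcal V|^2\ge0$ in $D$. This function is $C^1$ on $\mathbb H^2\times S^2$ and decays at infinity. By the maximum principle it vanishes.

Thus $\mathcal L$ is invertible. By Eq.~(\ref{ift}), the map $Z\mapsto Z-\mathcal L^{-1}\mathcal F(Z,q)$ is a contraction of a small ball. Its fixed point solves the master equations and obeys $\|Z\|\le Cq$.

For $s>0$ this solution is smooth, and even across the axis. Indeed, outside $\mathcal K$, second derivatives and the quotients $\partial_\theta f/\sin\theta$ involve only earlier unknowns. Schauder estimates on the product manifolds, applied in the order of $Z$, therefore gain one derivative in each pass.

\subsection{The constraint and the axis}

It remains to prove Eq.~(\ref{T}). We use the Cauchy-Riemann structure of the constraints, as in Ref.~\cite{Wiseman}. Put $\mathcal U=Ue^{-2u}$ and $\mathcal E=|\nabla\Phi|^2+|\nabla\psi|^2$. Eqs.~(\ref{epsi})--(\ref{ev}) give
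\[
\partial_{\bar z}\left[2W(\Phi_z\cdot\Phi_z+\psi_z^2)\right]=-\tfrac12\mathcal EW_z+\tfrac12We^{2k}\mathcal U_z .
\]
Eqs.~(\ref{eW}) and (\ref{ek}) give the opposite value for $\partial_{\bar z}(W_{zz}-2k_zW_z)$. So $T$ is holomorphic in $D$.

To find its boundary values, let $\delta$ be the smaller of $1$ and the distance to $\partial D$. On a disk of radius $\delta/2$, the equation for $b$ shows that $\Delta b=O(w\delta^{-1/2})$, with $C^{1/2}$ seminorm $O(w\delta^{-1})$. The Schauder estimate for $b$ minus its linear Taylor polynomial gives $\nabla^2b=O(w\delta^{-1/2})$. Hence $W_0\nabla^2b$ tends to zero on $\partial D$.

Now write $\zeta=\tilde\zeta+ce^{-s}$ with $\tilde\zeta\in\mathcal C$, and insert the ansatz into
\begin{align*}
4\operatorname{Re}T={}&W_{ss}-W_{\theta\theta}-2k_sW_s+2k_\theta W_\theta+2W(|\Phi_s|^2-|\Phi_\theta|^2+\psi_s^2-\psi_\theta^2),\\
-2\operatorname{Im}T={}&W_{s\theta}-k_sW_\theta-k_\theta W_s+2W(\Phi_s\cdot\Phi_\theta+\psi_s\psi_\theta).
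\end{align*}
In the first line, the terms $W/s^2$ cancel by Eq.~(\ref{pq}), and the terms $W\cot^2\theta$ cancel as well. In the second line, the terms $W\coth s\cot\theta$ and $pW\lambda'\cot\theta$ cancel. Eq.~(\ref{neu}) then gives
\[
\operatorname{Re}T=0\ \text{ on the axis},\qquad \operatorname{Re}T=\tfrac12c\,\ell(1+b)\sin\theta\ \text{ at }s=0,
\]
and $|T|\le C|\sinh z|$ for $s\le1$. Since the background satisfies the constraint, $T=O(e^sw)=O(e^{s/4})$ for large $s$.

The function $T/\sinh z$ is thus holomorphic and bounded, and it decays at infinity. The form $dz/\sinh z$ is real on all three sides of $D$. The real part of Cauchy's theorem therefore reads
\[
c\int_0^\pi[1+b(0,\theta)]\,d\theta=0,
\]
so $c=0$. Then $\operatorname{Re}T$ vanishes on $\partial D$. Comparison with small multiples of the harmonic function $e^{s/2}\cos(\theta/2-\pi/4)$ shows that it vanishes in $D$. Hence $T$ is constant, and the constant is zero because $T\to0$ at the corners.

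On the axis, $\operatorname{Im}T=0$ reduces to $\partial_s(2u-k)=0$. So $e^{u-\gamma}/\sin\theta$ is constant along each half of the axis and equals its limit $1$ at infinity. There is no conical singularity, and the spacetime is smooth there.

Finally, Eq.~(\ref{quad}) becomes
\[
d\omega=2\ell(1+b)\frac{\sinh s}{\cosh^2s}\,e^{-4\hat u}\left(\hat\Theta_\theta\,ds-\sin\theta\,\hat\Theta_s\,d\theta\right).
\]
We integrate it with $\omega\to0$ at infinity. Since $\partial_\theta\omega\to0$ as $s\to0$, this gives Eq.~(\ref{rigid}). Eq.~(\ref{main}) follows from the ansatz and $g=g_E/\phi$. In an orthonormal frame, $g-g_0$ is $O(q\varrho^{-3/4})$ at infinity, with first derivatives $O(q\varrho^{-7/4})$. This proves case (A).

\section{Horizon phase transition: static AdS exterior}

For a static metric $g_E=\mp e^{2u}dt^2+e^{-2u}\mathfrak h$, where $e^u$ now denotes the lapse, the field equations follow in either signature from the three-dimensional Lagrangian
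\begin{equation}
R_{\mathfrak h}-2|du|^2-2|d\psi|^2-2U(\psi)e^{-2u}. \label{L3}
\end{equation}
When $U=0$, rotations of $(u,\psi)$ are a symmetry, as found by Buchdahl \cite{Buchdahl}. The potential breaks this symmetry, but a rotation localized near $H$ still removes the singularity. Let $\eta(x)$ be smooth, equal to $1$ for $x\le-1$ and to $0$ for $x\ge0$. We change fields by
\begin{equation}
u=\tilde u+\eta(\tilde u)(q\chi-p\tilde u),\qquad \psi=\chi-\eta(\tilde u)(q\tilde u+p\chi). \label{rot}
\end{equation}
For small $q$ and $\chi$ the Jacobian is invertible. Where $\eta=1$, the map is a rotation by Eq.~(\ref{pq}).

Let $\tau$ be the Euclidean time, of period $2\pi/\kappa$, and let $\xi=\partial_\tau$. We introduce the auxiliary metric $\tilde g=e^{2\tilde u}d\tau^2+e^{-2\tilde u}\mathfrak h$ on the Euclidean section $\mathcal M$, so that $\tilde u=\log|\xi|_{\tilde g}$. Up to a divergence, Eq.~(\ref{L3}) is the reduction of $\int(\tilde R-\mathcal P)\,dV_{\tilde g}$, where
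\[
\mathcal P=2\left(|du|^2+|d\psi|^2-|d\tilde u|^2\right)+2\tilde U,\qquad \tilde U(\tilde u,\chi)=U(\psi)e^{2\tilde u-2u}.
\]
Varying with $\xi$ fixed gives an equation for $\chi$ and an Einstein equation $\tilde G_{ab}=\mathcal T_{ab}$.

Outside the compact region $-1\le\tilde u\le0$, the kinetic term is exactly $2|d\chi|^2$. With $e=\xi/|\xi|$, the equations there are
\begin{equation}
\tilde R_{ab}=2\chi_a\chi_b+\tilde U\tilde g_{ab}+\tfrac12\partial_{\tilde u}\tilde U\,(\tilde g_{ab}-2e_ae_b),\qquad \tilde\Delta\chi=\tfrac12\partial_\chi\tilde U. \label{aux}
\end{equation}
For $\tilde u\ge0$ we have $\tilde U=U(\chi)$, independently of $q$. Near $H$, the derivatives of $\tilde U$ up to third order are $O(s^{-Cq})$. Those up to second order differ from their values at $q=0$ by $O(q|\log s|s^{-Cq})$, which is $O(q)$ in $L^8$. In the compact region, which stays away from $H$, the equations differ from those at $q=0$ by $O(q)$ smooth quasilinear terms of at most second order.

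We fix the gauge in DeTurck's way \cite{DeTurck}, replacing $\tilde R_{ab}$ by $\tilde R_{ab}-\tilde\nabla_{(a}Y_{b)}$, where $Y^a=\tilde g^{bc}(\tilde\Gamma-\Gamma_0)^a_{bc}$. Let $\rho$ be a defining function of the conformal boundary. We seek $(\tilde g-g_0,\chi)$ in $\rho^2W^{2,8}(\mathcal M)$, invariant under translations and reflection of $\tau$. This invariance makes $\tilde g$ static. Since $W^{2,8}$ embeds in $C^1$, the preceding bounds show that the gauge-fixed equations define a $C^1$ map into $\rho^2L^8$ which satisfies Eq.~(\ref{ift}). Its linearization is
\[
\mathcal L=\tfrac12(\Delta_L-2\Lambda)\oplus(\Delta_{g_0}-\mu^2).
\]

We use Theorem C and Propositions D and E of Lee \cite{Lee}. Each of these two operators, acting from $\rho^\delta W^{2,8}$ to $\rho^\delta L^8$, is Fredholm of index zero and has the same kernel as on $L^2$, provided $|\delta+\frac38-\frac32|$ is smaller than its indicial radius. The radii are $\frac32$ and $(\frac94+3\mu^2/|\Lambda|)^{1/2}$, so $\delta=2$ is allowed. The kernels vanish by nondegeneracy and by $\mu^2>0$. Hence $\mathcal L$ is invertible, and its inverse preserves invariant fields. The contraction argument gives a solution of norm $O(q)$, which is smooth off $H$ by ellipticity.

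We must still show that $Y=0$. The integral of $\mathcal P$ is invariant under diffeomorphisms preserving $\xi$. The equation for $\chi$ therefore implies that $\tilde\nabla^a\mathcal T_{ab}$ is $L^2$-orthogonal to all invariant vector fields with compact support off $H$. Being invariant itself, it vanishes off $H$. The Bianchi identity then gives
\begin{equation}
\int\left(2\tilde\nabla_{(a}Y_{b)}-\tilde g_{ab}\tilde\nabla_cY^c\right)\tilde\nabla^aX^b\,dV_{\tilde g}=0 \label{bianchi}
\end{equation}
for all $X\in C_c^\infty(\mathcal M\setminus H)$. Such fields are dense in $W^{1,2}$, because $H$ has codimension two. By H\"older's inequality $Y\in\rho^2W^{1,8}\subset W^{1,2}$, so we may take $X=Y$.

For the metric $g_0$, the quadratic form in Eq.~(\ref{bianchi}) equals $\int(|\nabla X|^2+|\Lambda||X|^2)$. It remains coercive on $W^{1,2}$ for metrics uniformly $C^1$-close to $g_0$. Hence $Y=0$.

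Eq.~(\ref{rot}) now produces an exact static solution. It has the conformal infinity of $g_0$, since $\tilde g-g_0$ and $\chi$ are $O(q\rho^2)$. Near $H$ we have $\tilde u=\log N_0+O(q)$, and so
\[
u=\log N_0-p\log s+O(q),\qquad \psi=-q\log s+O(q)
\]
in $C^1$. This gives Eq.~(\ref{main}) and completes the proof of the Theorem.

\section{Analytic inner core}

By Eq.~(\ref{main}), the surfaces of constant $s$ shrink by the factor $s^\sigma$. Let $r_0$ be the areal radius of $H$, and define
\[
r=r_0s^\sigma,\qquad \epsilon=2p/\sigma=\sqrt3\,q+O(q^2).
\]
We call $s\le\sqrt q$ the core. Its outer radius $r_0q^{\sigma/2}$ tends to $r_0$ as $q\to0$. A vanishing neighborhood of the horizon thus opens up into the whole range $0<r<r_0$, and this is the phase transition.

Eq.~(\ref{pq}) is equivalent to $2/\sigma=6/\epsilon-6+2\epsilon$. In the core, the corrections in Eq.~(\ref{near}) are $O(\epsilon)$. We therefore obtain
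\begin{equation}
\begin{gathered}
N^2\simeq\kappa^2m^2\left(\frac r{r_0}\right)^{\frac6\epsilon-4},\qquad \phi\simeq\left(\frac r{r_0}\right)^{-2+\epsilon},\qquad \omega=\Omega_H+O(\epsilon),\\
h\simeq\frac{9m^2}{\epsilon^2r_0^2}\left(\frac r{r_0}\right)^{\frac6\epsilon-6+2\epsilon}dr^2+\frac{r^2}{r_0^2}\,h_H .
\end{gathered}\label{core}
\end{equation}
Here and below, $\simeq$ means equality with relative error $O(\epsilon)$, uniformly in the core down to $r=0$. The DG exponents are unchanged by rotation or distortion, and each layer is a scaled copy of the GR horizon. For Kerr-Newman, $m^2=(M+\ell)^2+j^2\cos^2\theta$.

Eq.~(\ref{core}) also explains the factor $e$ by which the coefficients of Ref.~\cite{SWY} differ from those of Refs.~\cite{DG1,DY}. For a symmetric exterior $m$ is constant. Replacing $r_0$ by $r_0s_1^\sigma$ multiplies the coefficients of $N^2$ and $h_{rr}$ by $s_1^2$ at leading order. The choice $m^2s_1^2=\epsilon r_0/3\kappa$ gives the values of Refs.~\cite{DG1,DY}, and dividing it by $e$ gives those of Ref.~\cite{SWY}. The two differ only by a relative shift $\epsilon/6$ in the definition of $r_0$.

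\section{The nontrivial core features}

We now establish the features discussed in Refs.~\cite{DG1,DY,SWY} for the exact solutions. Let $S_r$ be a surface of constant $t$ and $r$, with outward unit normal $\nu$. Let $A_H$ be the area of the GR horizon.

\subsection{Vanishing spatial volume}

The area of $S_r$ and the volume inside it are
\[
A(r)\simeq A_H\frac{r^2}{r_0^2},\qquad \operatorname{Vol}(r)\simeq\left(\frac r{r_0}\right)^{3+1/\sigma}\oint_Hm\,dA .
\]
The volume of the whole core is $O(\sqrt\epsilon)$, while the areas stay finite.

\subsection{Constant temperature and rigid rotation}

The local surface gravity is the normal derivative of the lapse. The $C^1$ bound in Eq.~(\ref{main}) gives, at every point of $S_r$,
\begin{equation}
\nu(N)\simeq\kappa s^{-2p}=\kappa\,(r/r_0)^{-\epsilon}. \label{kappa}
\end{equation}
The function $m$ has dropped out. At any fixed $r>0$, the limit is $2\pi$ times the Hawking temperature $T_H$, independently of the angles. The angular velocity tends uniformly to $\Omega_H$.

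\subsection{Positive mass and angular momentum packing}

The Komar integrals over $S_r$ are
\begin{gather*}
J(r)=-\frac1{16\pi}\oint\frac{h_{\varphi\varphi}\,\nu(\omega)}N\,dA,\\
M(r)=\frac1{4\pi}\oint\left[\nu(N)-\frac{h_{\varphi\varphi}\,\omega\,\nu(\omega)}{2N}\right]dA .
\end{gather*}
By Eqs.~(\ref{main}), (\ref{rigid}) and (\ref{kappa}), each integrand, including $dA$, scales as $s^{2\sigma-2p}$. Therefore
\begin{equation}
M(r)=\left(\frac r{r_0}\right)^{2-\epsilon}[M_H+O(\epsilon)],\quad
J(r)=\left(\frac r{r_0}\right)^{2-\epsilon}[J_H+O(\epsilon)], \label{komar}
\end{equation}
where $M_H=\kappa A_H/4\pi+2\Omega_HJ_H$ and $J_H$ are the Komar charges of the GR horizon. For Kerr they equal $M$ and $Mj$.

When $j\ne0$, $|\omega_0|$ decreases outward at $H$. Hence $\Omega_HJ_H\ge0$ in all cases, and $M(r)$ is positive throughout the core. In the limit $\epsilon\to0$, each layer encloses the same fraction $A(r)/A_H$ of both charges.

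\subsection{Freezing light ray}

The shift is tangent to $S_r$, so every causal curve in the core satisfies
\[
\left|\frac{dr}{dt}\right|\le N|dr|_h\simeq\frac{\epsilon\kappa}3\,r\left(\frac r{r_0}\right)^{-\epsilon}.
\]
To leading order, a signal needs a time at least $(3/\epsilon\kappa)\log(r_2/r_1)$ to pass between two fixed layers. This diverges as $\epsilon\to0$. At fixed $\epsilon$, however, the time needed to cross the whole core is finite and is close to $3/\epsilon^2\kappa$. The center, where $\phi$ diverges, is thus a naked singularity.

\subsection{Holographic entropy packing}

At fixed $r$, Eq.~(\ref{komar}) gives a rotating Smarr formula on each layer,
\[
\lim_{\epsilon\to0}\left[M(r)-2\Omega_HJ(r)\right]=2T_HS(r),\qquad S(r)=\frac{A_H}4\frac{r^2}{r_0^2}=\lim_{\epsilon\to0}\frac{A(r)}4 .
\]
This is a geometric identity. If $S(r)$ is interpreted as the entropy inside $S_r$, as DG proposed, then the holographic bound is saturated on every layer, for all exteriors of types (A) and (B).

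\section{About the $f(R)$ gravity}

Our solutions satisfy all the equations of the action (\ref{action}), including $R=V'(\phi)$. If $V''>0$, this relation can be inverted. The function $f(R)=\phi R-V$ then obeys $f_R=\phi$, and the metric equation becomes that of $f(R)$ gravity. For the potential (\ref{V}),
\[
f(R)=R-2\Lambda+\frac a6(R-4\Lambda)^2 .
\]
In particular, $R+aR^2/6$ gravity with $a>0$ admits the core for every subextremal Kerr exterior. This agrees with the expectation of Refs.~\cite{DG1,DY} and with the spherical analysis of Ref.~\cite{ZSS}.

Ref.~\cite{SWY} treated $f_R=\phi$ as an additional constraint. It is not one, since the divergence of the metric equation is $(R-V')\nabla_a\phi=0$. The analytic mismatch found there comes from evaluating $R$ on the leading core metric. Because $h^{rr}\propto s^{-2}$, corrections to the metric of relative order $s^2$ cannot be neglected in $R$, although they are exponentially small at fixed $r<r_0$.

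\section{Summary}

We have proved that the DG horizon phase transition occurs for every subextremal Kerr-Newman exterior and every nondegenerate static AdS exterior, with a general massive potential. The solutions are exact and global, and the core metric (\ref{core}) holds with a uniform error. At leading order the core depends on the exterior only through horizon data, and not at all on the potential. Rotation preserves the known features and adds the packing law (\ref{komar}) for angular momentum.

The proof does not cover extremal horizons, Kerr-AdS, or the time-dependent de Sitter exterior of Ref.~\cite{SWY}. It also says nothing about stability. The numerical study of Ref.~\cite{ZSS} finds that spherical solutions of small scalar charge are radially unstable, and it would be interesting to know whether rotation changes this.

\begin{thebibliography}{99}
\bibitem{DG1} A. Davidson, I. Gurwich, Phys. Rev. Lett. 106 (2011) 151301, arXiv:1008.2196.
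\bibitem{DG2} A. Davidson, I. Gurwich, arXiv:1007.1170.
\bibitem{DY} A. Davidson, B. Yellin, Phys. Rev. D 84 (2011) 124003, arXiv:1108.2648.
\bibitem{SWY} X.-Q. Shen, S.-F. Wu, G.-H. Yang, arXiv:1205.6269.
\bibitem{HS} E. Hern\'andez-Lorenzo, C.F. Steinwachs, arXiv:2003.12109.
\bibitem{ZSS} V.I. Zhdanov, O.S. Stashko, Yu.V. Shtanov, arXiv:2403.16741.
\bibitem{FJNW} I.Z. Fisher, Zh. Eksp. Teor. Fiz. 18 (1948) 636; A.I. Janis, E.T. Newman, J. Winicour, Phys. Rev. Lett. 20 (1968) 878.
\bibitem{GM} S. Garc\'ia S\'aenz, C. Mart\'inez, arXiv:1203.4776.
\bibitem{EG} A. Eri\c{s}, M. G\"urses, J. Math. Phys. 18 (1977) 1303.
\bibitem{BG} I. Bogush, D. Gal'tsov, arXiv:2001.02936.
\bibitem{CDK} P.T. Chru\'sciel, E. Delay, P. Klinger, arXiv:1710.07597.
\bibitem{ACD} M.T. Anderson, P.T. Chru\'sciel, E. Delay, arXiv:gr-qc/0401081.
\bibitem{uniq} B. Carter, Phys. Rev. Lett. 26 (1971) 331; D.C. Robinson, Phys. Rev. D 10 (1974) 458; P.O. Mazur, J. Phys. A 15 (1982) 3173.
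\bibitem{Weinstein} G. Weinstein, arXiv:gr-qc/9412036.
\bibitem{CSR} O. Chodosh, Y. Shlapentokh-Rothman, Commun. Math. Phys. 356 (2017) 1155.
\bibitem{Wiseman} T. Wiseman, Class. Quantum Grav. 20 (2003) 1137.
\bibitem{Buchdahl} H.A. Buchdahl, Phys. Rev. 115 (1959) 1325.
\bibitem{DeTurck} D.M. DeTurck, Invent. Math. 65 (1981) 179.
\bibitem{Lee} J.M. Lee, Mem. Amer. Math. Soc. 183 (2006), no. 864, arXiv:math/0105046.
\end{thebibliography}

\end{document}
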